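# Three-Branched Pairs of Pants in Spherical 3-Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X(a,b,c)$ be the complex obtained by wrapping the boundary circles of a pair of pants $a$, $b$ and $c$ times around three disjoint circles. We determine which closed 3-manifolds with finite fundamental group contain $X(a,b,c)$, provided that the order of the group is not a multiple of $a$, $b$ or $c$. It follows that for almost all triples of size at most $N$, the least order of the fundamental group of a closed orientable 3-manifold containing $X(a,b,c)$ is $N$, up to a power of $\log N$.

## 1. Introduction

We work in the piecewise linear category. Let $P$ be a pair of pants and let $d=(d_1,d_2,d_3)$ be a triple of integers, each at least 2. Attach the $i$th boundary component of $P$ to a circle $K_i$ by a covering map of degree $d_i$. We denote the resulting complex by $X(d)$ and call the circles $K_i$ its *branches*. It is the multibranched surface $X_0(d_1,d_2,d_3)$ of Matsuzaki and Ozawa [MO].

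There is an obvious supply of 3-manifolds containing $X(d)$. In $P\times S^1$, let $s_1,s_2,s_3$ be the oriented boundary curves of $P\times\{*\}$, and let $h$ be the fiber. Given integers $x_i$ prime to $d_i$, let $Y_d(x_1,x_2,x_3)$ be the Dehn filling of $P\times S^1$ along the slopes $x_is_i+d_ih$. The curve $s_i$ winds $d_i$ times around the $i$th filling solid torus, so $P\times\{*\}$ extends to a copy of $X(d)$. We call these manifolds the *standard hosts* for $d$.

Ozawa [O, Section 2] poses the problem of finding the simplest closed orientable 3-manifold that contains a given multibranched surface. For $X(d)$ the Heegaard genus says little, because $Y_d(1,1,1)$ is a lens space. We measure simplicity instead by the order of the fundamental group. Our main result is the following.

**Theorem 1.1.** *Let $Y$ be a closed orientable 3-manifold with finite fundamental group, whose order is divisible by none of $d_1,d_2,d_3$. Then $X(d)$ embeds in $Y$ if and only if $Y$ or $S^3$ is a standard host for $d$.*

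The condition on the order excludes embeddings of another kind, described in Lemma 5.1. It is vacuous when $Y=S^3$, where the theorem takes the following form.

**Theorem 1.2.** *$X(a,b,c)$ embeds in $S^3$ if and only if, after a permutation of $a,b,c$, the equation*
$$ax+by+cxy=\pm1$$
*has a solution in integers. In particular $X(5,7,18)$ does not embed in $S^3$.*

This equation is due to Eudave-Muñoz and Ozawa [EO], who analyzed the embeddings in $S^3$ whose branches form a non-hyperbolic link. They singled out the triple $(5,7,18)$, and asked whether the homological condition $\gcd(a,b,c)=1$ suffices for an embedding. In [O] the non-embeddability of $X(5,7,18)$ is deduced from a conjecture on hyperbolic links. Valdez-Sánchez [V] has since studied such planar surfaces in hyperbolic link exteriors in $S^3$, including the three-component case. Theorem 1.2 may well overlap with his work, and we claim no priority for it. The contribution of the present paper is the extension to other spherical manifolds and the estimate below. Our proofs do not use [EO] or [V].

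Let $m(a,b,c)$ be the least order of the fundamental group of a closed orientable 3-manifold containing $X(a,b,c)$.

**Theorem 1.3.** *We always have $m(a,b,c)\le a+b+c$. There is an absolute constant $C$ such that, for $N\ge2$ and $1\le M\le N$, at most $CMN^2(\log N)^2$ triples with $2\le a,b,c\le N$ satisfy $m(a,b,c)\le M$. Hence, for each $\varepsilon>0$, all but $o(N^3)$ of the triples in this range satisfy*
$$\frac{N}{(\log N)^{2+\varepsilon}}<m(a,b,c)\le 3N .$$

Taking $M=1$ shows that the triples which embed in $S^3$ have density zero, although those with $\gcd(a,b,c)=1$ have positive density. For pairwise coprime triples, Corollary 5.2 determines $m(a,b,c)$ exactly. We do not classify the hosts whose order is a multiple of one of the degrees.

Section 2 produces a product disk in the complement of $X(d)$ when all degrees are at least 4. It uses the intersection graph of a singular punctured disk, in the manner of [L], and an orientation argument akin to the parity rule of [CGLS]. In Section 3 the product disk is closed up to a fibered submanifold, and the complementary pieces are described. Sections 3 and 4 play the role of the analysis of essential annuli in [EO]. Theorems 1.1 and 1.2 are proved in Section 4, and Theorem 1.3 in Section 5.

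## 2. The graph of intersection

Let $Y$ be as in Theorem 1.1 and suppose that $X=X(d)\subset Y$. Since $\pi_1(Y)$ is finite, every closed orientable surface in $Y$ separates, and every torus in $Y$ is compressible. By the Poincaré conjecture, proved by Perelman, $Y$ is irreducible.

If $X$ lies in a ball then it embeds in $S^3$, and in proving Theorem 1.1 we may replace $Y$ by $S^3$. So we assume that *either $Y=S^3$ or no ball in $Y$ contains $X$.*

**Lemma 2.1.** *A compact connected 3-manifold $W\subset Y-X$ with connected boundary is irreducible.*

*Proof.* A sphere in $\operatorname{int}W$ bounds a ball $B$ in $Y$. If $B\not\subset W$, then $B$ contains the connected set $Y-W$, and hence contains $X$. Then $Y=S^3$, and the other side of the sphere is a ball in $W$. ∎

Let $V_i$ be a small regular neighborhood of $K_i$. Put
$$T_i=\partial V_i,\qquad E=Y-\operatorname{int}(V_1\cup V_2\cup V_3),\qquad S=X\cap E .$$
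Thus $S$ is a pair of pants, and $\sigma_i=S\cap T_i$ meets the meridian of $V_i$ minimally in $d_i$ points.

**Lemma 2.2.** *The curve $\sigma_i$ bounds no disk in $Y-\operatorname{int}V_i$. Consequently $S$ is incompressible and $\pi_1$-injective in $E$.*

*Proof.* Such a disk, together with $V_i$, would have as regular neighborhood a punctured lens space of order $d_i$. Then $d_i$ would divide $|\pi_1(Y)|$. Every essential circle in $S$ is parallel to some $\sigma_i$, so $S$ is incompressible. It is two-sided, so the Loop Theorem gives injectivity. ∎

Let $H$ be $E$ cut along $S$. It is connected, because $S$ has non-zero algebraic intersection number with a meridian. Its boundary consists of two copies $S^+,S^-$ of $S$ and three annuli $A_i\subset T_i$. Each $A_i$ has one boundary component on $S^+$ and the other on $S^-$. By Lemma 2.1, $H$ is irreducible.

An *essential product disk* is a properly embedded disk in $H$ whose boundary consists of an essential arc in $S^+$, an essential arc in $S^-$, and two spanning arcs of $A_1\cup A_2\cup A_3$. The rest of this section proves the following.

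**Theorem 2.3.** *If $d_1,d_2,d_3\ge4$, then $H$ contains an essential product disk.*

Consider maps $f:(F,\partial F)\to(E,\partial E)$, where $F$ is a compact connected planar surface with boundary circles $c_0,c_1,\dots,c_n$, such that

(i) $f(c_0)$ is not null-homotopic in the solid torus $V_i$ that contains it;

(ii) for $k\ge1$, $f(c_k)$ is null-homotopic in the solid torus $V_i$ that contains it.

Such maps exist. A non-zero power of a longitude of $V_1$ bounds a singular disk in $Y$, and we may make this disk transverse to the branches and puncture it there. Choose $f$ with $n$ minimal. For $k\ge1$ the loop $f(c_k)$ is then a non-zero multiple of a meridian, since otherwise $c_k$ could be capped off.

Give each $T_i$ a flat metric in which $\sigma_i$ is a geodesic, and homotope the loops $f(c_k)$ to geodesics. Each of them then either misses $\partial S$ or crosses it always in the same direction. For $k\ge1$ there are at least four crossings.

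Make $f$ transverse to $S$. If a circle of $f^{-1}(S)$ bounds a disk in $F$, then by Lemma 2.2 we can redefine $f$ on a slightly larger disk so that this disk misses $S$. We therefore assume that there are no such circles.

Cap off the circles $c_k$ with disks, regarded as vertices. The arcs of $f^{-1}(S)$ become the edges of a graph $G$ in the 2-sphere.

**Lemma 2.4.** *The graph $G$ has no loops, and $n\ge1$. No edge is mapped to a path that is homotopic in $S$, relative to its endpoints, into $\partial S$.*

*Proof.* Orient $F$ and co-orient $S$. At the two ends of an edge, $f|\partial F$ crosses $S$ in opposite directions. So the ends lie on different circles $c_k$.

If $n=0$, it follows that $f(c_0)$ misses $\partial S$. It is then a non-zero multiple of some $\sigma_i$ that is null-homotopic in $E$, contrary to Lemma 2.2.

Suppose that the image of an edge $e$ can be homotoped into $\sigma_i$. Homotope $f$ so that $f(e)\subset T_i$, and cut $F$ along $e$. Two boundary circles merge into one, whose class in $\pi_1(V_i)$ is the sum of their classes. Conditions (i) and (ii) still hold and $n$ has decreased, a contradiction. ∎

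Call a complementary region of a component of $G$ a *face* if it contains no other part of $G$. The interior of a face misses $f^{-1}(S)$, so $f$ maps the face into $H$. Each corner runs across some $A_i$ from one end to the other. The edges of the face therefore lie alternately on $S^+$ and $S^-$, and *every face has even length*.

**Lemma 2.5.** *$G$ has a face of length 2.*

*Proof.* If $G$ is connected, let $\Gamma=G$. Otherwise let $\Gamma$ be a component not containing $c_0$ that is innermost as seen from $c_0$. Let $\Gamma$ have $v$ vertices, $e$ edges and $r$ complementary regions, and suppose that every face has length at least 4.

In the first case all regions are faces and all vertices but one have valency at least 4. Hence $4(v-1)\le2e$ and $4r\le2e$. In the second case all vertices have valency at least 4 and all regions but one are faces. Hence $4v\le2e$ and $4(r-1)\le2e$. Either way $v-e+r\le1$, contradicting Euler's formula. ∎

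We use Johannson's loop theorem for boundary patterns [J, Proposition 2.1] in the following case. Let $J$ be a union of disjoint circles dividing the boundary of a compact orientable irreducible 3-manifold $H$ into two surfaces. Suppose that whenever a properly embedded disk meets $J$ transversely in at most three points, its boundary bounds a disk in $\partial H$ that meets $J$ in at most one arc. Then every loop in $\partial H$ that is null-homotopic in $H$, and meets $J$ transversely in at most three points, extends to a map $g:D^2\to\partial H$ with $g^{-1}(J)$ empty or a single arc.

*Proof of Theorem 2.3.* Let $J$ be the union of the cores of the $A_i$, and enlarge $S^\pm$ so that they meet along $J$. The face given by Lemma 2.5 is a singular disk in $H$ meeting $J$ twice. Its boundary has no extension $g$ as above, since such an extension would homotope its edges into $\partial S$, contrary to Lemma 2.4.

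So there is a properly embedded disk $D$ meeting $J$ at most three times, such that $\partial D$ bounds no disk in $\partial H$ meeting $J$ in at most one arc. The number $|\partial D\cap J|$ is even, and it is not zero because $S$ is incompressible. Thus $\partial D$ is the union of arcs $e^\pm\subset S^\pm$.

Suppose that $e^+$ is parallel in $S^+$ to an arc $\alpha\subset J$. By incompressibility $e^-\cup\alpha$ bounds a disk in $S^-$. Then $\partial D$ bounds a disk in $\partial H$ meeting $J$ in $\alpha$ alone, a contradiction. So $e^+$ is essential, and likewise $e^-$. ∎

## 3. Product disks and cable spaces

In this section all $d_i\ge4$. Let $D$ be an essential product disk, with spanning arcs in $A_i$ and $A_j$, where possibly $i=j$.

An essential arc in a pair of pants is determined up to isotopy by the boundary components containing its ends. We may therefore assume that $D\cap S^+$ and $D\cap S^-$ are the two copies of a single arc $e\subset S$. Let $P_0$ be a regular neighborhood of $\sigma_i\cup\sigma_j\cup e$ in $S$. This is a pair of pants. The rest of $S$ consists of annuli joining $\partial P_0$ to the remaining curves $\sigma_k$.

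A regular neighborhood of $A_i\cup A_j\cup D$ in $H$ is a product $P_0\times I$ whose ends are the two copies of $P_0$. Regluing gives a submanifold $\Sigma\subset E$ that fibers over the circle with fiber $P_0=S\cap\Sigma$. The monodromy preserves orientation and preserves $\sigma_i$ and $\sigma_j$. Up to isotopy there are two possibilities.

**(A)** The monodromy is the identity, so $\Sigma=P_0\times S^1$.

**(B)** $i=j$, and the monodromy is an involution exchanging the other two components of $\partial P_0$.

Every torus of $\partial\Sigma$ separates $Y$, so each bounds its own component of $\overline{Y-\Sigma}$. Let $R$ be such a component other than $V_i$ and $V_j$, and let $s$ be the slope of $\partial P_0$ on $\partial R$. In case (A), $R$ contains one branch, and in case (B) it contains two. For each branch $K_k\subset R$, an annulus of $S$ joins $\sigma_k$ to a curve of slope $s$ on $\partial R$.

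**Lemma 3.1.**

(1) *Either $\partial R$ is incompressible in $R$, or $R$ is a solid torus containing just one branch $K_k$ and the meridian of $R$ meets $s$ in $d_k$ points.*

(2) *If $\partial R$ is incompressible in $R$ and $U=\overline{Y-R}$ is a solid torus, then the meridian of $U$ meets $s$ once.*

*Proof.* Let $Z$ be a regular neighborhood in $R$ of the union of $\partial R$, the annuli of $S$ in $R$, and the solid tori $V_k\subset R$. Then $Z$ is Seifert fibered over an annulus, with fiber slope $s$. It has one exceptional fiber, of multiplicity $d_k$, for each branch $K_k$ in $R$.

The manifold $W=\overline{R-Z}$ has torus boundary and misses $X$. By Lemma 2.1 it either is a solid torus or has incompressible boundary.

(1) If $\partial W$ is incompressible in $W$, then $\partial R$ is incompressible in $R$. Suppose that $W$ is a solid torus. Its meridian is not a fiber of $Z$, for otherwise a meridian disk and a vertical annulus would give a disk bounded by $\sigma_k$, contrary to Lemma 2.2. So the fibration extends to a Seifert fibration of $R$ over a disk. If there are at least two exceptional fibers, then $\partial R$ is incompressible in $R$. If there is only one, then $R$ is a solid torus with core $K_k$, and $s$ winds $d_k$ times around it.

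(2) Let $\Delta$ be the intersection number in question. By Lemma 2.2 again, $\Delta\ne0$. Suppose that $\Delta\ge2$. Then $Z\cup U$ is Seifert fibered over a disk with at least two exceptional fibers, and so has incompressible boundary. Since $\partial W$ compresses in $Y$, the manifold $W$ must be a solid torus.

As in (1), $R$ is now Seifert fibered with at least two exceptional fibers. Hence $Y$ is Seifert fibered over $S^2$ with at least three, one of which has multiplicity $d_k$. The orbifold group of the base is a quotient of $\pi_1(Y)$ and contains an element of order $d_k$. So $d_k$ divides $|\pi_1(Y)|$, contrary to hypothesis. ∎

**Lemma 3.2.** *Case (B) does not occur.*

*Proof.* In case (B), $\Sigma$ is Seifert fibered over an annulus, and the fiber on $T_i$ meets $\sigma_i$ twice. The meridian of $V_i$ meets $\sigma_i$ at least four times, so it is not a fiber. Thus $U=\Sigma\cup V_i$ is Seifert fibered over a disk.

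The complement $R$ of $U$ contains two branches, so $\partial R$ is incompressible in $R$ by Lemma 3.1(1). Therefore $\partial U$ compresses in $U$, and $U$ is a solid torus. By Lemma 3.1(2), $[s]$ generates $H_1(U)\cong\mathbb Z$.

Since $P_0$ is a fiber of $\Sigma$, its two boundary curves on $\partial U$ are coherently oriented. The surface $P_0$ therefore gives the relation $d_i[K_i]=\pm2[s]$ in $H_1(U)$. So $d_i$ divides 2, a contradiction. ∎

## 4. The standard hosts

The integers $x_i$ defining a standard host are non-zero, since they are prime to $d_i\ge2$. So $Y_d(x_1,x_2,x_3)$ is Seifert fibered over $S^2$, with fibers of multiplicities $|x_1|,|x_2|,|x_3|$. Its first homology is generated by $s_1,s_2,s_3,h$, subject to $s_1+s_2+s_3=0$ and $x_is_i+d_ih=0$. The determinant of this presentation is, up to sign,
$$\delta=d_1x_2x_3+d_2x_1x_3+d_3x_1x_2 .$$

If some $x_i=\pm1$, the host is a union of two solid tori and its fundamental group is $\mathbb Z/\delta$. Otherwise its fundamental group maps onto a non-trivial triangle group. When $x_3=\pm1$ and $d=(a,b,c)$, the substitution $x=x_2x_3$, $y=x_1x_3$ gives
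$$\delta=ax+by+cxy .$$

**Lemma 4.1.** *$S^3$ is a standard host for $(a,b,c)$ if and only if, after a permutation, $ax+by+cxy=\pm1$ has an integer solution. This holds whenever one of the degrees is congruent to $\pm1$ modulo another.*

*Proof.* The first statement follows from the remarks above, since the equation forces $\gcd(y,a)=\gcd(x,b)=1$. For the second, suppose that $d_1t+d_2=\pm1$. Take $x_1=1$ and $x_2=t$. Then $\delta=\pm x_3+d_3t$, and we can choose $x_3$ so that $\delta=1$. ∎

**Lemma 4.2.** *Let $X(d)\subset Y$ be as in Section 2. If some $d_i$ is 2 or 3, then $S^3$ is a standard host for $d$.*

*Proof.* Say $d_1=p\in\{2,3\}$. Since $p$ does not divide $|\pi_1(Y)|$, the manifold $Y$ is a $\mathbb Z/p$-homology sphere. The complement of $X$ is connected, because $H$ is. By Alexander duality $H^2(X;\mathbb Z/p)=0$. This group would be non-zero if $p$ divided all three degrees. So one of $d_2,d_3$ is prime to $p$, and hence congruent to $\pm1$ modulo $p$. Apply Lemma 4.1. ∎

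*Proof of Theorem 1.1.* Every standard host contains $X(d)$, and a 2-complex that embeds in $S^3$ embeds in every 3-manifold. This proves one implication.

For the converse, take $X\subset Y$ as in Section 2. By Lemma 4.2 we may assume that all $d_i\ge4$. Theorem 2.3 and Lemma 3.2 then give
$$Y=(P_0\times S^1)\cup R_1\cup R_2\cup R_3,\qquad K_k\subset R_k .$$
Let $s_k$ be the boundary curve of $P_0$ on $\partial R_k$, and let $h$ be the fiber. Each $R_k$ either is $V_k$ or is covered by Lemma 3.1(1). So either $R_k$ has incompressible boundary, or it is a solid torus whose meridian has the form $x_ks_k+d_kh$. There are three cases.

*All three $R_k$ are solid tori.* Then $Y=Y_d(x_1,x_2,x_3)$, as required.

*At least two, say $R_2$ and $R_3$, have incompressible boundary.* The manifold $(P_0\times S^1)\cup R_1$ has incompressible boundary, because it either is Seifert fibered over an annulus or is a union along an incompressible torus. It follows that $\partial R_3$ is incompressible in $Y$, which is impossible.

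*Exactly one, say $R_3$, has incompressible boundary.* Then $U=(P_0\times S^1)\cup R_1\cup R_2$ is Seifert fibered over a disk and has compressible boundary. So $U$ is a solid torus, and we may assume that $x_1=\pm1$. By Lemma 3.1(2), $s_3$ is a longitude of $U$, so filling $U$ along $s_3$ gives a manifold with trivial first homology. That group is generated by $s_1,s_2,h$, with relations
$$s_1+s_2=x_1s_1+d_1h=x_2s_2+d_2h=0 .$$
Hence $d_1x_2+d_2x_1=\pm1$, and so $d_2\equiv\pm1\pmod{d_1}$. By Lemma 4.1, $S^3$ is a standard host. ∎

*Proof of Theorem 1.2.* The criterion follows from Theorem 1.1 and Lemma 4.1. For the example, rewrite the equation as
$$(cx+b)(cy+a)=ab\pm c .$$
For $c=5$ the right side is $121$ or $131$. For $c=7$ it is $83$ or $97$, and for $c=18$ it is $17$ or $53$. In each case every divisor of the right side is congruent to $\pm1$ modulo $c$. But none of $5,7,18$ is congruent to $\pm1$ modulo another, so there is no solution. ∎

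## 5. The simplest host

We first record the non-standard embeddings mentioned in the Introduction.

**Lemma 5.1.** *If $\gcd(b,c)=1$, then $X(a,b,c)$ embeds in every lens space of order $a$.*

*Proof.* The lens space has a spine consisting of a disk attached to a circle with degree $a$, and the complement of this spine is an open ball. In $S^3$, a $(b,c)$ torus knot is the core of an annulus whose ends wrap $b$ and $c$ times around the components of a Hopf link. Place the resulting complex in the open ball, and join the annulus to the disk by a tube. ∎

**Corollary 5.2.** *Suppose that $a\le b$, $a\le c$ and $\gcd(b,c)=1$. Then $m(a,b,c)$ is the minimum of $a$ and the orders of the fundamental groups of the standard hosts.*

*Proof.* Lemma 5.1 gives $m(a,b,c)\le a$, and Theorem 1.1 applies to every manifold whose fundamental group has order less than $a$. ∎

*Proof of Theorem 1.3.* The fundamental group of $Y_d(1,1,1)$ has order $a+b+c$, which gives the upper bound.

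At most $3MN^2$ triples have a degree that is at most $M$, and we discard these. If any other triple has $m(a,b,c)\le M$, then by Theorem 1.1 it has a standard host whose fundamental group has order at most $M$. In particular $1\le|\delta|\le M$. We count the two kinds of host separately.

*Hosts with some $x_i=\pm1$.* After a permutation of the degrees,
$$ax+by+cxy=\delta,\qquad 1\le|x|\le|y|,\qquad \gcd(x,b)=1 .$$
Dividing by $y$ gives $|cx|\le a+b+|\delta|\le3N$. So there are $O(N\log N)$ possibilities for the pair $(c,x)$, and at most $2M$ for $\delta$.

Fix these, and put $t=b+cx$, so that $ax+ty=\delta$. We have $t\ne0$, since $a>M$. As $x$ is prime to $t$, the equation determines $a$ modulo $t$. Each $b$ therefore allows at most $1+N/|t|$ values of $a$. Distinct values of $b$ give distinct values of $t$, so summing over $b$ gives $O(N\log N)$ pairs $(a,b)$. In total these hosts account for $O(MN^2(\log N)^2)$ triples.

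*Hosts with all $|x_i|\ge2$.* Since the fundamental group is finite, the multiplicities are $(2,3,3)$, $(2,3,4)$, $(2,3,5)$ or $(2,2,n)$. In the last case the group maps onto the dihedral group of order $2n$. Its commutator subgroup then has order at least $n/2$, so $|\delta|\,n/2\le M$.

In every case, therefore, $|\delta|\cdot\max|x_i|\le5M$, and two of the $|x_i|$ are at most 3. This leaves $O(M\log 2M)$ possibilities for $(x_1,x_2,x_3,\delta)$. For each of them, two of the degrees determine the third. These hosts account for $O(MN^2\log N)$ triples.

Adding the three contributions gives the stated bound. The last assertion follows on taking $M=N/(\log N)^{2+\varepsilon}$. ∎
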